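# The Cartier equivalence modulo $p^n$ by taking constant terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cartier equivalence modulo $p^n$ of Oyama and Xu. It uses no flat topology, no descent theorem and no lifting of the scheme or of its Frobenius. Locally, every crystal is a direct summand of a crystal for which the equivalence is formal. The proof also shows that the hypotheses of smoothness and quasi-coherence can be dropped.

## 1. Introduction

Let $X$ be a smooth scheme over a perfect field $k$ of characteristic $p>0$, and let $X'$ be its Frobenius twist. Given a lifting of $X'$ modulo $p^2$, Ogus and Vologodsky [OV] constructed an equivalence between suitably nilpotent connections on $X$ and suitably nilpotent Higgs modules on $X'$. Shiho [Sh] lifted it modulo $p^n$ in the presence of a lifting of Frobenius.

Oyama [Oy] recast the construction as an equivalence between quasi-coherent crystals on two sites $\underline{\mathscr E}$ and $\mathscr E'$. The main theorem of Xu's memoir [Xu, Theorems 1.12 and 9.12] is that this equivalence holds modulo $p^n$ for every $n$.

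**The known proof.** Xu's proof, which follows Oyama's, has five parts.

1. Equip both sites with an fppf topology, and show that the functor between them is fully faithful, continuous and cocontinuous [Xu, 7.11–7.16, 9.3].
2. Use étale coordinates to lift $X$ and its Frobenius locally, and obtain coverings from the flatness of Frobenius [Xu, 9.7–9.9].
3. Deduce an equivalence of fppf topoi from a comparison theorem for sites [Oy, 4.2.1].
4. Show by fppf descent that quasi-coherent crystals are fppf sheaves [Xu, 8.9].
5. Show by effectivity of fppf descent that the direct image preserves quasi-coherent crystals [Xu, 9.13].

This method has been adapted to prismatic sites by Li [Li] and Ogus [Og], and to logarithmic schemes by Fersi [Fe]. Related equivalences have been obtained using stacks [Te, Bh]. I know of no earlier proof of Xu's theorem that avoids flat descent.

**What is new.** We work only in the Zariski topology, in which the theorem is stated. The category $\underline{\mathscr E}$ is the full subcategory of $\mathscr E'$ on which the functions coming from $X'$ are locally $p$-th powers. Adjoining $p$-th roots gives, locally, a functor $P$ from $\mathscr E'$ into this subcategory. For crystals of the form $M\circ P$, the theorem is a formal identity. Every crystal $M$ is a direct summand of $M\circ P$, by taking the constant term in the adjoined roots. The theorem follows.

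Of the five parts above, only the full faithfulness in part 1 remains, and it is reproved in Lemma 1. The argument applies to **every $k$-scheme** and to **all crystals**, and it expresses the inverse functor as the image of an explicit projector.

Adjoining roots is a familiar device from the syntomic topology. It is also classical that direct summands make descent along a split ring map formal; see [Ba] for one version. The contribution here is to apply these two ideas directly to the Zariski direct image functor.

Beyond elementary sheaf and scheme theory, we use two standard facts. A $p$-adic formal scheme with affine special fibre is affine. The $p$-adic completion of a $p$-torsion-free ring is $p$-torsion-free and has the same reductions modulo powers of $p$.

## 2. Definitions and statement

The definitions are those of [Xu, §§7–9].

Put $W=W(k)$, fix $n\ge1$, and let $X$ be any $k$-scheme. We identify the topological spaces of $X$ and $X'=X\otimes_{k,\mathrm{Frob}}k$. For an open $U\subset X$ and a local section $r$ of $\mathcal O_X$, write $U'$ and $r'=r\otimes1$ for their pullbacks to $X'$.

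For a $k$-scheme $Z$, let $\underline Z\subset Z$ be the closed subscheme defined by the ideal $\{x:x^p=0\}$. The map $x\mapsto x^p$ is a ring isomorphism from $\mathcal O_{\underline Z}$ onto the subsheaf of $\mathcal O_Z$ of sections that are locally $p$-th powers.

A *flat formal scheme* is a $p$-adic formal $W$-scheme $\mathfrak T$ without $p$-torsion. Its reduction modulo $p^m$ is denoted $\mathfrak T_m$. As usual, geometric objects lie in a fixed universe and presheaves take values in a larger one.

**The sites.** In both categories below, $U$ is open in $X$ and $\mathfrak T$ is a flat formal scheme.

- An object of $\mathscr E'$ is a triple $T=(U,\mathfrak T,v)$, where $v:\mathfrak T_1\to U'$ is an affine $k$-morphism.
- An object of $\underline{\mathscr E}$ is a triple $T=(U,\mathfrak T,u)$, where $u:\underline{\mathfrak T_1}\to U$ is an affine $k$-morphism.

We write $U_T,u_T,v_T$ when the object must be specified. A morphism $S\to T$ consists of an inclusion $U_S\subset U_T$ and a $W$-morphism $\mathfrak S\to\mathfrak T$ compatible with the maps $v$, respectively $u$.

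For $V\subset U_T$ open, let $T|V$ be the object obtained by restricting $\mathfrak T$ to the inverse image of $V$. Up to isomorphism, the Zariski coverings of $T$ are the families $\{T|V_j\to T\}$ with $U_T=\bigcup V_j$. Thus a presheaf $F$ is a sheaf exactly when, for every $T$, the presheaf
$$F_T:V\longmapsto F(T|V)$$
is a sheaf on $U_T$.

**Crystals.** Both sites carry the sheaf of rings $\mathcal O(T)=\Gamma(\mathfrak T_n,\mathcal O_{\mathfrak T_n})$. In particular, $\mathcal O_T$ denotes a sheaf on $U_T$.

A *crystal* is a sheaf of $\mathcal O$-modules $F$ such that, for every morphism $S\to T$, the transition map
$$\mathcal O_S\otimes_{\mathcal O_T}F_T\longrightarrow F_S$$
is an isomorphism of sheaves on $U_S$. It is *quasi-coherent* if every $F_T$ is, locally on $U_T$, the cokernel of a map between free $\mathcal O_T$-modules.

**The functors.** The relative Frobenius of $\mathfrak T_1$ factors through an affine morphism $\mathfrak T_1\to(\underline{\mathfrak T_1})'$. Composing it with the Frobenius twist $u'$ of $u$ defines
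$$\rho:\underline{\mathscr E}\to\mathscr E',\qquad (U,\mathfrak T,u)\mapsto(U,\mathfrak T,v).$$
Concretely, $u$ and $v$ have the same underlying continuous map, and
$$v^*(r')=u^*(r)^p\quad\text{in }\mathcal O_{\mathfrak T_1}.\tag{1}$$

The inverse and direct image functors of the Cartier morphism $C=C_{X/W}$ are
$$C^*N=N\circ\rho,\qquad (C_*M)(T)=\varprojlim_{f:\rho(Y)\to T}M(Y).\tag{2}$$
An element of this limit is a family of sections $m_f\in M(Y)$ compatible with pullback along morphisms of $\underline{\mathscr E}$.

Since $C^*\mathcal O=\mathcal O$, these are adjoint functors on presheaves of $\mathcal O$-modules. The unit and counit are
$$\eta_N:N\to C_*C^*N,\quad x\mapsto(f^*x)_f,\qquad\qquad \varepsilon_M:C^*C_*M\to M,\quad(m_f)_f\mapsto m_{\mathrm{id}}.$$

> **Theorem.** Let $X$ be any $k$-scheme and $n\ge1$. The functors $C^*$ and $C_*$ are mutually quasi-inverse equivalences between the categories of crystals on $\mathscr E'$ and on $\underline{\mathscr E}$. Both preserve quasi-coherence.

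Xu's theorem is the case of smooth $X$ and quasi-coherent crystals. The functors are the same as his, so his comparisons with the constructions of Shiho and of Ogus–Vologodsky apply unchanged.

## 3. Proof

### 3.1. One site is a subcategory of the other

**Lemma 1.** *The functor $\rho$ identifies $\underline{\mathscr E}$ with the full subcategory of those $(U,\mathfrak T,v)\in\mathscr E'$ that satisfy:*

$(*)$ *for every local section $r$ of $\mathcal O_U$, the section $v^*(r')$ is locally a $p$-th power.*

*Proof.* By (1), an object in the image of $\rho$ satisfies $(*)$, and $v$ determines $u$.

Conversely, suppose that $v$ satisfies $(*)$. Then (1) defines a unique homomorphism $u^*$ of sheaves of rings over the continuous map underlying $v$. It is $k$-linear because $v^*(\lambda')=\lambda^p$ for $\lambda\in k$. It is local on stalks because $x$ is a unit if and only if $x^p$ is. The resulting morphism $u$ is affine: for affine open $V\subset U$, the scheme $u^{-1}(V)$ is closed in the affine scheme $v^{-1}(V')$.

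Finally, a map $f:\mathfrak S\to\mathfrak T$ is compatible with the maps $u$ if and only if it is compatible with the maps $v$. Indeed, the conditions on continuous maps agree, and the equation $f^*u_T^*(r)=u_S^*(r)$ in $\mathcal O_{\underline{\mathfrak S_1}}$ is equivalent to its $p$-th power $f^*v_T^*(r')=v_S^*(r')$ in $\mathcal O_{\mathfrak S_1}$. ∎

From now on we regard $\underline{\mathscr E}$ as a full subcategory of $\mathscr E'$. Then $C^*$ is restriction, so it preserves sheaves, crystals and quasi-coherence. For $T\in\underline{\mathscr E}$, the index category in (2) has the final object $\mathrm{id}_T$. Hence **the counit $\varepsilon$ is an isomorphism**.

The functor $C_*$ also preserves sheaves. To see this, let $M$ be a sheaf, let $U_T=\bigcup V_j$, and let $m^j\in(C_*M)(T|V_j)$ agree on overlaps. A map $f:Y\to T$ with $Y\in\underline{\mathscr E}$ restricts to maps $f_j:Y|(U_Y\cap V_j)\to T|V_j$. The sections $m^j_{f_j}$ glue uniquely to a section $m_f\in M(Y)$. By uniqueness, $(m_f)_f$ is a compatible family, and it is the only one restricting to all the $m^j$.

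It remains to prove the following two assertions.

- **(A)** The functor $C_*$ sends crystals to crystals, and quasi-coherent crystals to quasi-coherent crystals.
- **(B)** The unit $\eta_N$ is an isomorphism for every crystal $N$.

Both are local. If $V\subset U_S$ is an affine open, the transition map of $S\to T$ restricts on $V$ to that of $S|V\to T|V$. Quasi-coherence and bijectivity of a map of sheaves can likewise be checked on affine opens. It therefore suffices to prove (A) and (B) after restriction to the category $\mathscr E'/T$ of objects over $T$, for each $T$ with $U_T$ affine.

**Fix such a $T$.** Let $\underline{\mathscr E}/T$ be the full subcategory of $\mathscr E'/T$ consisting of the maps $Y\to T$ with $Y\in\underline{\mathscr E}$. We define sheaves, crystals, $C^*$, $C_*$ and $\eta$ on these two categories by the same formulas as before. The functors and the unit commute with restriction to objects over $T$. Indeed, if $S$ lies over $T$, any map $Y\to S$ makes $Y$ an object over $T$, so the index category in (2) is unchanged.

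### 3.2. Adjoining $p$-th roots

Write $U_T=\operatorname{Spec}R$. Since $v_T$ is affine, we have $\mathfrak T=\operatorname{Spf}A$. Choose generators $(r_i)_{i\in I}$ of the $k$-algebra $R$, and lifts $a_i\in A$ of $v_T^*(r_i')\in A/pA$. Put
$$B=A[y_i: i\in I]\big/(y_i^p-a_i: i\in I).$$
This is a free $A$-module. A basis consists of the monomials $y^\alpha$ with all exponents less than $p$, and it contains $y^0=1$.

For $S=(U_S,\mathfrak S,v_S)$ over $T$, define
$$PS=(U_S,\ \mathfrak S\,\widehat\otimes_AB,\ v_S\circ\mathrm{pr}).$$
Over an affine open $\operatorname{Spf}D\subset\mathfrak S$, the new formal scheme is the formal spectrum of the $p$-adic completion of $D\otimes_AB$. (If $X$ is smooth, one can take $I$ finite, and no completion is needed.) The module $D\otimes_AB$ is free over $D$, so the new formal scheme is flat. It is also affine over $\mathfrak S$. Thus $PS$ is an object of $\mathscr E'/T$, functorial in $S$.

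We have $P(S|V)=(PS)|V$. Evaluating on affine opens of $U_S$ gives
$$\mathcal O_{PS}=\mathcal O_S\otimes_AB=\bigoplus_\alpha\mathcal O_S\,y^\alpha.\tag{3}$$

**The object $PS$ lies in $\underline{\mathscr E}$.** Indeed, the elements $r\in R$ for which $v_T^*(r')$ becomes a $p$-th power in $B/pB$ form a $k$-subalgebra. It contains every $r_i$, so it equals $R$. Every section of $\mathcal O_{U_T}$ is locally a fraction of elements of $R$ with invertible denominator. Hence $PS$ satisfies $(*)$.

Consequently, any presheaf of $\mathcal O$-modules $M$ on $\underline{\mathscr E}/T$ gives a presheaf on all of $\mathscr E'/T$:
$$M^+(S)=M(PS).$$
It is an $\mathcal O$-module through the projection $\pi_S:PS\to S$.

**Lemma 2.** *For every such $M$, the unit $\eta_{M^+}:M^+\to C_*C^*M^+$ is an isomorphism.*

*Proof.* Multiplication $B\otimes_AB\to B$ gives a diagonal $\Delta_S:PS\to PPS$. Both $\pi$ and $\Delta$ are natural in $S$, and
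$$P\pi_S\circ\Delta_S=\pi_{PS}\circ\Delta_S=\mathrm{id}_{PS}.$$

An element of $(C_*C^*M^+)(S)$ is a family of sections $m_f\in M(PY)$, indexed by the maps $f:Y\to S$ with $Y\in\underline{\mathscr E}$, such that $m_{f\circ g}=(Pg)^*m_f$. The unit sends $m\in M(PS)$ to $((Pf)^*m)_f$.

Since $PS\in\underline{\mathscr E}$, we can define a map in the other direction by
$$\theta\big((m_f)_f\big)=\Delta_S^*\,m_{\pi_S}.$$
Then $\theta\eta(m)=\Delta_S^*(P\pi_S)^*m=m$. Conversely, for every $f:Y\to S$ as above,
$$
\begin{aligned}
(Pf)^*\Delta_S^*\,m_{\pi_S}
&=\Delta_Y^*(PPf)^*m_{\pi_S}
=\Delta_Y^*\,m_{\pi_S\circ Pf}\\
&=\Delta_Y^*\,m_{f\circ\pi_Y}
=\Delta_Y^*(P\pi_Y)^*m_f
=m_f .
\end{aligned}
$$
So $\eta\theta$ is also the identity. ∎

### 3.3. Taking constant terms

**Lemma 3.** *Let $M$ be a crystal on $\underline{\mathscr E}/T$, and let $N$ be a crystal on $\mathscr E'/T$.*

1. *$M^+$ is a crystal, and it is quasi-coherent if $M$ is.*
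2. *$M$ is a direct summand of $C^*M^+$, and $N$ is a direct summand of $(C^*N)^+$.*

*Proof.* (1) We have $(M^+)_S=M_{PS}$, so $M^+$ is a sheaf. For a map $Y\to S$ over $T$, formula (3) gives $\mathcal O_Y\otimes_{\mathcal O_S}\mathcal O_{PS}=\mathcal O_{PY}$. Since $M$ is a crystal, it follows that
$$\mathcal O_Y\otimes_{\mathcal O_S}M_{PS}=\mathcal O_{PY}\otimes_{\mathcal O_{PS}}M_{PS}\xrightarrow{\ \sim\ }M_{PY}.$$
So $M^+$ is a crystal. By (3), a local presentation of $M_{PS}$ by free $\mathcal O_{PS}$-modules is also a presentation by free $\mathcal O_S$-modules.

(2) Let $F$ be $M$ or $N$. In both cases the claim is that $F$ is a direct summand of $F\circ P$, on the category where $F$ is defined. The crystal property for $\pi_S$, together with (3), gives
$$F_{PS}\cong\mathcal O_{PS}\otimes_{\mathcal O_S}F_S=\bigoplus_\alpha y^\alpha F_S.$$
Let $\operatorname{ct}_S:F_{PS}\to F_S$ be the projection onto the summand $\alpha=0$:
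$$\operatorname{ct}_S\Big(\sum_\alpha y^\alpha\,\pi_S^*x_\alpha\Big)=x_0 .$$
It is $\mathcal O_S$-linear and satisfies $\operatorname{ct}_S\circ\pi_S^*=\mathrm{id}$. It is natural in $S$, because for $g:Y\to S$ we have
$$(Pg)^*\sum_\alpha y^\alpha\,\pi_S^*x_\alpha=\sum_\alpha y^\alpha\,\pi_Y^*g^*x_\alpha .$$
Thus $\operatorname{ct}:F\circ P\to F$ is a retraction of $\pi^*:F\to F\circ P$. ∎

**Lemma 4.** *A direct summand of a crystal on $\mathscr E'/T$ is a crystal. A direct summand of a quasi-coherent crystal is quasi-coherent.*

*Proof.* A direct summand of a sheaf is a sheaf, and a direct summand of an isomorphism is an isomorphism. This proves the first assertion.

For the second, let $G$ be a quasi-coherent $\mathcal O_S$-module with an idempotent endomorphism $e$. After shrinking $U_S$, we may assume that it is affine and that $G$ is a cokernel of a map of free modules. Write $\mathfrak S_n=\operatorname{Spec}D$.

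For a $D$-module $L$, let $L^\sharp$ be the direct image of $\widetilde L$ under the continuous map $\mathfrak S_n\to U_S$. The inverse image of an affine open $V\subset U_S$ is affine, so
$$L^\sharp(V)=\mathcal O_S(V)\otimes_DL.$$
This formula shows that $L\mapsto L^\sharp$ is fully faithful and commutes with direct sums and cokernels. Hence $G\cong L^\sharp$ for some $L$, and $e$ comes from an idempotent of $L$. A presentation of $eL$ now gives a presentation of $eG=(eL)^\sharp$. ∎

### 3.4. Conclusion

*Proof of (A).* Let $M$ be a crystal on $\underline{\mathscr E}/T$. By Lemma 3(2), $C_*M$ is a direct summand of $C_*C^*M^+$. By Lemma 2, the latter is isomorphic to $M^+$. By Lemmas 3(1) and 4, $C_*M$ is therefore a crystal, and it is quasi-coherent if $M$ is.

*Proof of (B).* Let $N$ be a crystal on $\mathscr E'/T$. By Lemma 3(2) and naturality of the unit, $\eta_N$ is a direct summand of $\eta_{(C^*N)^+}$. The latter is an isomorphism by Lemma 2, so $\eta_N$ is one too.

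Thus both functors preserve crystals and quasi-coherent crystals, and on crystals the unit and counit are isomorphisms. This proves the theorem. ∎

## 4. Two remarks

**An explicit inverse.** Let $M$ be a crystal on $\underline{\mathscr E}$, and choose $T$ and $P$ as above. By the formula for $\theta$, the split injection $(C_*M)(T)\to M(PT)$ constructed in the proof is
$$(m_f)_f\longmapsto\Delta_T^*\pi_{PT}^*m_{\pi_T}=m_{\pi_T}.$$
Its retraction sends $m$ to the family $(\operatorname{ct}_Y((Pf)^*m))_f$. Therefore
$$(C_*M)(T)\cong\operatorname{im}(e),\qquad e=\operatorname{ct}_{PT}\circ(P\pi_T)^*\in\operatorname{End}_{A}\big(M(PT)\big),\qquad e^2=e.$$
In words: adjoin a second set of roots $z_i$ of the $a_i$, pull a section back along $y_i\mapsto z_i$, expand it in the monomials $z^\alpha$, and keep the constant term.

**Other bases.** The proof uses neither that $k$ is a field nor that it is perfect. It applies as written when $W$ is any $p$-adically complete ring, $k=W/pW$, and "flat" means $p$-torsion-free. In that generality the projection $X'\to X$ is still an affine homeomorphism, so the identifications of §2 remain valid.
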